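\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[margin=1.5in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}

\title{Tripods and the median quasi-state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Haim-Kislev, Khanevsky, Kislev and Rosen that the best constant in the Poisson bracket inequality for the median quasi-state on the 2-sphere is $\frac14$. Their analysis of immersed triangles between three curves is replaced by a look at one vertex of a trivalent graph, the preimage of a tripod. The same argument gives the best constant for every $L^p$ norm of the bracket.
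\end{abstract}

\section{Introduction and main results}

\subsection{The Poisson bracket inequality on $S^2$}

Quasi-states originate in the work of Aarnes \cite{Aarnes}, and were brought into symplectic topology by Entov and Polterovich \cite{EP06}. The basic example lives on the sphere $S^2$ with an area form $\omega$ of total area $1$. Let us recall it.

We call a non-empty compact connected set $K\subset S^2$ a \emph{median} if all the connected components of $S^2\setminus K$ have area at most $\frac12$. If $H$ is a Morse function with distinct critical values, then exactly one connected component of a level set of $H$ is a median, and $\zeta(H)$ is defined as the value of $H$ on it. The functional $\zeta$ is $1$-Lipschitz in the uniform norm $\|\cdot\|$, and its continuous extension to $C(S^2)$ is the \emph{median quasi-state} (see \cite{EP03} and \cite[Section 1]{EPZ}). Its failure to be additive is measured by
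\[ \Pi(F,G):=|\zeta(F+G)-\zeta(F)-\zeta(G)|. \]

Entov, Polterovich and Zapolsky \cite{EPZ} used Floer theory to prove that $\Pi(F,G)^2\le C\|\{F,G\}\|$ with $C=4$, and raised the question of the best constant. Zapolsky \cite{Zapolsky} obtained $C=1$ by way of the inequality $\Pi(F,G)^2\le\|\{F,G\}\|_{L^1}$, which Amir \cite{Amir} showed to be sharp. The question was settled by Haim-Kislev, Khanevsky, Kislev and Rosen, and our aim is to give a simpler proof of their result.

\begin{theorem}[\cite{HKKR}]
\label{mainTheorem}
With the supremum taken over $F,G\in C^\infty(S^2)$ such that $\{F,G\}\not\equiv0$,
\[ \sup\frac{\Pi(F,G)^2}{\|\{F,G\}\|}=\frac14. \]
\end{theorem}

We obtain the upper bound in the following stronger form.

\begin{theorem}
\label{localTheorem}
For any $F,G\in C^\infty(S^2)$ there is a Borel set $E\subset S^2$ with $\area(E)\le\frac14$ and
\[ \Pi(F,G)^2\le\int_E|\{F,G\}|\,\omega. \]
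\end{theorem}

H\"older's inequality and a single family of examples then give the following.

\begin{corollary}
\label{lpCorollary}
For every $1\le p\le\infty$, with the supremum taken as in Theorem \ref{mainTheorem},
\[ \sup\frac{\Pi(F,G)^2}{\|\{F,G\}\|_{L^p}}=4^{\frac1p-1}. \]
\end{corollary}

The case $p=\infty$ is Theorem \ref{mainTheorem}, and the case $p=1$ is the result of Zapolsky and Amir. We have not found Theorem \ref{localTheorem} or the intermediate cases in the literature.

\subsection{Connection with earlier proofs}

The starting point is due to Zapolsky \cite{Zapolsky}: the map $(F,G):S^2\to\R^2$ covers a triangle of area $\frac12\Pi(F,G)^2$, and the area formula turns a count of preimages into a bound on the bracket. Counting of this kind is also used by Buhovsky, Logunov and Tanny \cite{BLT} for partitions of unity.

The idea of integrating only over a small region between the medians of $F$, $G$ and $F+G$ comes from \cite{HKKR}. There it is shown that three median curves in general position bound an immersed triangle of area at most $\frac18$. This is the long part of that proof. It examines configurations of chords in five steps, passes to a universal cover, and treats equators before adapting the argument to figure eights.

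We do not look for a triangle, and we never examine the shape of the medians or the pattern of their intersections. Instead we pull back a tripod drawn in the target, which gives a trivalent graph, and follow the three edges that leave a suitable vertex. If they do not all end at the same point, we find four preimages in a set of area at most $\frac12$. If they do, we find two preimages in a set of area at most $\frac14$.

\begin{remark}
The paper \cite{HKKR} also bounds the area of pseudo-holomorphic triangles by the Lagrangian spectral norm. That is a separate result, which on $S^2$ applies only to equators. Neither it nor the statement on immersed triangles is used or reproved here.
\end{remark}

\subsection{Organization of the paper}

Section \ref{prelimSection} contains two basic facts about medians. The tripod argument is given in Section \ref{tripodSection}. In Section \ref{medianSection} we deduce Theorem \ref{localTheorem} and construct the examples, which completes the proofs of Corollary \ref{lpCorollary} and Theorem \ref{mainTheorem}.

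\section{Preliminaries}
\label{prelimSection}

By definition, a median meets every connected Borel set of area greater than $\frac12$. The next lemma is familiar from the theory of quasi-measures (cf.\ \cite{Zapolsky}), and we include a direct proof.

\begin{lemma}
\label{medianLemma}
\begin{enumerate}
\item[(i)] Any two medians intersect.
\item[(ii)] Every $H\in C(S^2)$ is identically equal to $\zeta(H)$ on some median.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $K,K'$ are disjoint medians. Let $U$ be the component of $S^2\setminus K$ containing $K'$, and $U'$ the component of $S^2\setminus K'$ containing $K$. The set $S^2\setminus U$ is connected, since it consists of $K$ and of components of $S^2\setminus K$, whose closures meet $K$. It contains $K$ and misses $K'$, so it lies in $U'$. Thus the open sets $U,U'$ cover $S^2$. They overlap because $S^2$ is connected, so $\area(U)+\area(U')>1$, a contradiction.

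(ii) Take Morse functions $H_n$ with distinct critical values converging uniformly to $H$, and medians $K_n$ on which $H_n=\zeta(H_n)$. A subsequence of $K_n$ converges in the Hausdorff metric to a compact connected set $K$, and $H=\zeta(H)$ on $K$. A component of $S^2\setminus K$ of area greater than $\frac12$ would contain a compact connected set of area greater than $\frac12$. This set would miss some $K_n$, which is impossible. Hence $K$ is a median.
\end{proof}

\section{Tripods and regions of small area}
\label{tripodSection}

Consider a plane, an open equilateral triangle in it, and the center of the triangle:
\[ P=\{x\in\R^3: x_1+x_2+x_3=1\},\quad D=\{x\in P: x_1,x_2,x_3>0\},\quad c=\left(\tfrac13,\tfrac13,\tfrac13\right). \]
Below, $i,j,k$ always stand for $1,2,3$ in some order.

\begin{proposition}
\label{tripodProp}
Let $K_1,K_2,K_3$ be medians. Let $v=(v_1,v_2,v_3):S^2\to P$ be a smooth map such that $v_i=0$ on $K_i$ for each $i$, and $c$ is a regular value of $v$. Then there is an open set $E\subset S^2$ with $\partial E\subset K_1\cup K_2\cup K_3$ for which one of the following holds:
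\begin{enumerate}
\item[(a)] $\area(E)\le\frac12$, and $E$ contains at least four points of $v^{-1}(c)$;
\item[(b)] $\area(E)\le\frac14$, and $E$ contains at least two points of $v^{-1}(c)$.
\end{enumerate}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (90:1.4)--(210:1.4)--(330:1.4)--cycle;
\draw[very thick] (0,0)--(30:1.8) node[right] {$r_1$};
\draw[very thick] (0,0)--(150:1.8) node[left] {$r_2$};
\draw[very thick] (0,0)--(270:1.4) node[below] {$r_3$};
\fill (0,0) circle (2pt);
\node at (0,0.3) {$c$};
\node at (210:1.8) {$S_1$};
\node at (330:1.8) {$S_2$};
\node at (90:1.7) {$S_3$};
\begin{scope}[xshift=6cm]
\draw[very thick] (0,0) circle (1.3);
\draw[very thick] (-1.3,0)--(1.3,0);
\fill (-1.3,0) circle (2pt) node[left] {$z$};
\fill (1.3,0) circle (2pt) node[right] {$w$};
\node at (0,1.55) {$e_1$};
\node at (0.7,0.2) {$e_2$};
\node at (0,-1.55) {$e_3$};
\node at (-0.2,0.65) {$B_3$};
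\node at (-0.2,-0.65) {$B_1$};
\node at (1.7,1.1) {$B_2$};
\end{scope}
\end{tikzpicture}
\caption{The tripod $Y$, and the graph $\Theta$ of Step III}
\label{tripodFig}
\end{figure}

\begin{proof}
\underline{Step I:} We construct a graph. Let $r_i\subset P$ be the closed ray that starts at $c$ and meets the side $\{x_i=0\}$ of $D$ at a right angle. The coordinates $x_j$ and $x_k$ increase along $r_i$. This remains true if we rotate the three rays about $c$ by a small angle. By Sard's theorem, applied to the circle-valued map $(v-c)/|v-c|$, we may choose the angle so that $v$ is transverse to all three rays.

The tripod $Y=r_1\cup r_2\cup r_3$ cuts $P$ into three closed convex sectors $S_1,S_2,S_3$, where $S_i$ is bounded by $r_j\cup r_k$ (see Figure \ref{tripodFig}). On $S_i$ we have $x_i\ge\frac13$, and therefore
\begin{equation}
\label{avoid}
K_i\cap v^{-1}(S_i)=\emptyset.\quad\text{In particular,}\quad K_i\cap v^{-1}(r_j\cup r_k)=\emptyset.
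\end{equation}
Each $v^{-1}(r_i)$ is a compact one-dimensional manifold whose boundary is the finite set $v^{-1}(c)$. We call its arcs \emph{edges of color $i$}, and the points of $v^{-1}(c)$ \emph{vertices}. Thus $\Gamma=v^{-1}(Y)$ is an embedded graph with exactly one edge of each color at every vertex, possibly together with some disjoint circles.

\medskip

\underline{Step II:} We choose a vertex. By Lemma \ref{medianLemma}(ii), the continuous function $\dist(v(\cdot),Y)$ is constant on some median $K$, and by Lemma \ref{medianLemma}(i), $K$ meets each $K_i$. If the constant were positive, the connected set $v(K)$ would lie in a single sector $S_i$, contrary to \eqref{avoid}. Hence $K\subset\Gamma$. By \eqref{avoid} again, the connected set $v(K)\subset Y$ meets each $r_i\setminus\{c\}$, so it contains $c$. In other words, $K$ contains a vertex $z$. Let $e_i$ be the edge of color $i$ at $z$, and let $w_i\ne z$ be its other endpoint.

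\medskip

\underline{Step III:} We distinguish two cases.

Suppose first that the points $w_i$ do not all coincide, say $w_1\ne w_2$. Following edges of colors $1$ and $2$ alternately from $z$, we obtain a cycle with an even number of vertices. The distinct points $z,w_1,w_2$ are among them, so there are at least four. By \eqref{avoid} the cycle misses $K_3$. It therefore lies in one component $E$ of $S^2\setminus K_3$, and (a) holds.

Suppose now that $w_1=w_2=w_3=w$. Then $\Theta=e_1\cup e_2\cup e_3$ is a connected component of $\Gamma$, and so contains $K$. It cuts $S^2$ into three closed disks $B_1,B_2,B_3$, with $B_i\cap\Theta=\partial B_i=e_j\cup e_k$. The median $K_i$ misses $\partial B_i$ by \eqref{avoid}. It does meet $K\subset\Theta$, so it has a point outside $B_i$. Being connected, it misses all of $B_i$. Thus $B_i$ lies in a component $U_i$ of $S^2\setminus K_i$. The sets $U_1,U_2,U_3$ cover the sphere, and their intersection $E$ contains $z$ and $w$. Since every point is covered at least once, and the points of $E$ three times,
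\[ 1+2\area(E)\le\area(U_1)+\area(U_2)+\area(U_3)\le\tfrac32. \]
Hence (b) holds.
\end{proof}

\section{The median quasi-state}
\label{medianSection}

\subsection{The upper bound}

We use the area formula \cite[Section 3.2]{Federer} in the following form: if $u=(u_1,u_2):S^2\to\R^2$ is smooth and $V\subset S^2$ is open, then
\[ \int_V|du_1\wedge du_2|=\int_{\R^2}\#\bigl(V\cap u^{-1}(y)\bigr)\,dy. \]
We identify $P$ with $\R^2$ by the coordinates $x_1,x_2$, so that $D$ has area $\frac12$.

\begin{proof}[Proof of Theorem \ref{localTheorem}]
We may assume that $\delta:=\zeta(F+G)-\zeta(F)-\zeta(G)$ is non-zero. Define $u:S^2\to P$ by
\[ u=\frac1\delta\bigl(F-\zeta(F),\ G-\zeta(G),\ \zeta(F+G)-F-G\bigr). \]
Then $|du_1\wedge du_2|=\delta^{-2}|\{F,G\}|\,\omega$, and Lemma \ref{medianLemma}(ii) provides medians $K_i$ with $u_i=0$ on $K_i$. They are disjoint from the open set $u^{-1}(D)$.

We first modify $u$ so that $c$ has few preimages. The compact set $u^{-1}(c)$ meets only finitely many components $V_1,\dots,V_m$ of $u^{-1}(D)$. For each $\ell$, use Sard's theorem to pick a regular value $y_\ell\in D$ of $u$ whose number of preimages in $V_\ell$ is at most the average of this number over $D$. By the area formula,
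\begin{equation}
\label{average}
\#\bigl(V_\ell\cap u^{-1}(y_\ell)\bigr)\le\frac{2}{\delta^2}\int_{V_\ell}|\{F,G\}|\,\omega.
\end{equation}
Choose a compactly supported diffeomorphism $\psi_\ell$ of $D$ with $\psi_\ell(y_\ell)=c$. Put $v=\psi_\ell\circ u$ on each $V_\ell$, and $v=u$ elsewhere. Since $u(\partial V_\ell)\subset\partial D$, we have $v=u$ near $\partial V_\ell$, so $v$ is smooth. Moreover, $v_i=0$ on $K_i$, and $c$ is a regular value of $v$, with
\[ v^{-1}(c)=\bigcup_{\ell}\bigl(V_\ell\cap u^{-1}(y_\ell)\bigr). \]

Let $E$ be the set given by Proposition \ref{tripodProp} for $v$. Each $V_\ell$ is connected and misses $\partial E$, so it is either contained in $E$ or disjoint from it. Summing \eqref{average} over the $V_\ell$ contained in $E$ gives
\[ \int_E|\{F,G\}|\,\omega\ge\frac{\delta^2}{2}\,\#\bigl(E\cap v^{-1}(c)\bigr). \]
In case (b) this is the claim. In case (a) the integral is at least $2\delta^2$ and $\area(E)\le\frac12$. Divide $E$ into two Borel sets of equal area; one of them is as required.
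\end{proof}

By H\"older's inequality, Theorem \ref{localTheorem} implies
\begin{equation}
\label{upper}
\Pi(F,G)^2\le4^{\frac1p-1}\,\|\{F,G\}\|_{L^p},\qquad 1\le p\le\infty.
\end{equation}

\subsection{An example showing sharpness}

Following Amir \cite{Amir}, we take the coordinate functions on a doubled triangle and adjust the area form. The proportions are those of the example in \cite{HKKR}: about a quarter of the area goes to the doubled triangle, and a quarter to each corner.

Fix $0<a<\frac12$, and let $T=\{(x,y,0): x,y\ge0,\ x+y\le a\}\subset\R^3$. Choose a smooth closed convex surface $\Sigma$ that encloses $T$ in its interior, and whose Euclidean area form $\sigma$ has total area $s<\frac14$. For instance, one can take
\[ \Sigma=\bigl\{e^{-nx}+e^{-ny}+e^{n(x+y-a)}+n^2z^2=4\bigr\} \]
with $n$ large. Indeed, the left-hand side is a convex function that is at most $3$ on $T$. The surface lies in the prism given by $x,y\ge-\frac2n$, $x+y\le a+\frac2n$, $|z|\le\frac2n$. Being convex, it has no more area than the boundary of this prism, whose area tends to $a^2<\frac14$.

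Consider the three caps
\[ \Sigma\cap\{x<0\},\qquad\Sigma\cap\{y<0\},\qquad\Sigma\cap\{x+y>a\}. \]
They are connected, by convexity. Any two of them overlap, because their bounding planes cross at a vertex of $T$, which is inside $\Sigma$. In each of the three overlaps, add to $\sigma$ a non-negative bump form of integral $\frac{1-s}{3}>\frac14$. The result is an area form $\omega\ge\sigma$ of total area $1$. Two area forms on a sphere with the same integral are related by a diffeomorphism \cite{Moser}, so we may use $(\Sigma,\omega)$ as our model of $S^2$.

Let $F=x|_\Sigma$ and $G=y|_\Sigma$. Each cap contains two bumps, so it has area greater than $\frac12$ and meets every median. Lemma \ref{medianLemma}(ii) now gives
\[ \zeta(F)<0,\qquad\zeta(G)<0,\qquad\zeta(F+G)>a, \]
and hence $\Pi(F,G)>a$. On the other hand,
\[ |\{F,G\}|\,\omega=|dx\wedge dy|\le\sigma\le\omega. \]
Thus $\|\{F,G\}\|\le1$ and $\|\{F,G\}\|_{L^1}<\frac14$, so that $\|\{F,G\}\|_{L^p}\le4^{-1/p}$ for all $1\le p\le\infty$. Consequently
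\[ \frac{\Pi(F,G)^2}{\|\{F,G\}\|_{L^p}}\ge4^{\frac1p}a^2. \]
Letting $a\to\frac12$ shows that the constant in \eqref{upper} cannot be lowered. This proves Corollary \ref{lpCorollary} and, for $p=\infty$, Theorem \ref{mainTheorem}. \qed

\end{document}
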